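# Polynomial Expansion Precoding in Multi-Cell MIMO Systems: Sharp Accuracy of the Deterministic Equivalents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Truncated polynomial expansion (TPE) precoding replaces the matrix inverse of regularized zero-forcing by a polynomial with $J$ terms. Kammoun, Müller, Björnson and Debbah derived deterministic equivalents for its signal and interference terms in multi-cell systems with pilot contamination. Their theorem gives no rate of convergence and keeps $J$ fixed. It also requires that the numbers $M$ of antennas and $K$ of users be proportional, and that the covariance matrices lie in a space of fixed dimension.

We prove that, for all $M$, $K$ and all covariance matrices, the normalized error of these equivalents is at most a universal constant times $J^4/(M+K)^2$ for $J\le 2\sqrt{M+K}$. An example attains this bound. Hence the equivalents are valid uniformly over bounded polynomials exactly when $J=o(\sqrt{M+K})$. If the polynomials are restricted only by the power constraint, the largest admissible order in the proportional regime is logarithmic instead. The main tool is a relative error bound for the expected resolvent of a Gaussian matrix with independent columns, which requires no stability or regularity hypothesis.

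## I. Introduction

A base station (BS) that uses regularized zero-forcing must invert a large Gram matrix in every coherence interval. TPE precoding avoids the inversion by applying a matrix polynomial whose coefficients are computed offline [1], [4]. The offline computation replaces the signal-to-interference-and-noise ratio (SINR) of each user by a *deterministic equivalent*. The design is therefore only as reliable as this replacement.

For multi-cell systems, the equivalents were obtained by Kammoun *et al.* [1], building on [2], [3]. They showed that the error vanishes for every fixed polynomial. This leaves open how large the error is in a given system, and how many coefficients can be optimized before the approximation fails.

This paper answers both questions up to constant factors. Let $N=M+K$. For polynomials bounded on an interval that contains the spectrum, the worst-case error is of order $J^4/N^2$ (Theorems 2 and 6). For polynomials subject only to the power constraint, the rates are approximated uniformly when $J\le c\log N$, and this can fail when $J\ge C\log N$ (Corollary 5 and Theorem 6).

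We compare the channel with larger Gaussian models and express the difference through a Gaussian covariance identity. This strategy comes from Bandeira, Boedihardjo and van Handel [8] and from Collins, Guionnet and Parraud [11]. The new ingredient is the estimate of the resulting terms in Lemma 12, which gains a factor $N$ over the general bound of [8].

### A. Notation

The conjugate transpose of $B$ is $B^*$, and $\operatorname{Im}B=(B-B^*)/(2\mathrm i)$. The spectral, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{\rm tr}$. We write $\|\xi\|_q=(\mathbb E\|\xi\|^q)^{1/q}$ and $\operatorname{cov}(\xi,\xi')=\mathbb E\xi\xi'-\mathbb E\xi\,\mathbb E\xi'$. Unless stated otherwise, $c,C$ are positive universal constants and $C_q$ depends only on $q$.

## II. System Model

### A. Channels and Their Estimates

We use the model of [1], with $L$ cells, $M$ antennas per BS and $K$ users per cell.

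**Assumption A-1.** The channels $h_{\ell,j,m}\sim\mathcal{CN}(0,R_{\ell,j,m})$ from BS $\ell$ to user $m$ of cell $j$ are independent.

The covariance matrices are arbitrary, and not all zero. Set
$$\rho=\frac1K\max_{\ell,j,m}\|R_{\ell,j,m}\|,\qquad N=M+K,\qquad \Lambda=16\rho N .$$
BS $\ell$ observes $\sum_j h_{\ell,j,k}$ in white Gaussian noise of variance $1/\rho_{\rm tr}$ and forms the MMSE estimate $\hat h_{\ell,\ell,k}$.

For a given triple $(\ell,j,m)$, we abbreviate
$$h_k=\frac{\hat h_{\ell,\ell,k}}{\sqrt K},\qquad u=\frac{h_{\ell,j,m}}{\sqrt K},\qquad H=[h_1,\dots,h_K],\qquad A=HH^*,$$
$$\Phi_k=\mathbb Eh_kh_k^*,\qquad R=\mathbb Euu^*,\qquad D=\mathbb Eh_mu^* .$$
The columns of $H$ are independent and $\Phi_k,R\le\rho I$. The pair $(u,h_m)$ is jointly circular Gaussian and independent of the other columns. If $\ell=j$, then $u-h_m$ is independent of $H$.

### B. Precoding and Achievable Rates

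For a function $f$, define
$$X_{j,m}[f]=u^*f(A)h_m\quad(\text{with }\ell=j),\qquad Z_{\ell,j,m}[f]=u^*f(A)u .$$
Indices are dropped when no confusion arises. The choice $f(x)=1/(1+tx)$ gives the functionals $X(t)$ and $Z(t)$ of [1].

BS $\ell$ uses the precoding matrix $p_\ell(A)H$, where $p_\ell$ is a real polynomial of degree less than $J$. With noise variance $\sigma^2$, the achievable rate used in [1] is
$$r_{j,m}=\log_2\Big(1+\frac{|\mathbb EX_{j,m}[p_j]|^2}{d_{j,m}}\Big),\qquad d_{j,m}=\frac{\sigma^2}K+\sum_{\ell}\mathbb EZ_{\ell,j,m}[xp_\ell^2]-|\mathbb EX_{j,m}[p_j]|^2. \tag{1}$$

## III. Review on Deterministic Equivalents

Let $T(t)$ and $\delta_k(t)\ge0$ be the solution [2] of
$$T(t)=\Big(I+\sum_k\frac{t\Phi_k}{1+t\delta_k(t)}\Big)^{-1},\qquad \delta_k(t)=\operatorname{tr}\Phi_kT(t),$$
and put
$$\bar X(t)=\frac{\delta_m(t)}{1+t\delta_m(t)},\qquad \bar Z(t)=\operatorname{tr}RT(t)-\frac{t\,|\operatorname{tr}DT(t)|^2}{1+t\delta_m(t)} .$$
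Define $\bar X[x^n]=(-1)^n\bar X^{(n)}(0)/n!$ and extend linearly to polynomials. Define $\bar Z[\cdot]$ in the same way. Substituting these quantities in (1) gives $\bar r_{j,m}$ and $\bar d_{j,m}$.

**Assumption A-2.** The parameters $L,\rho_{\rm tr},\sigma^2$ are fixed. As $N\to\infty$, the quantities $K/M$, $\|R_{\ell,j,m}\|$ and $\frac1M\operatorname{tr}R_{\ell,j,m}$ stay between two positive constants.

**Theorem 1** ([1, Theorem 4 and Corollary 5]). *Assume A-1 and A-2, and let the covariance matrices lie in a space of fixed dimension. For fixed $t>0$ and a fixed polynomial $p$, the quantities $\mathbb EX(t)-\bar X(t)$, $\mathbb EZ(t)-\bar Z(t)$, $\mathbb EX[p]-\bar X[p]$, $\mathbb EZ[p]-\bar Z[p]$ and $\operatorname{var}X[p]$ tend to zero.*

To discuss rates, we pass to a complex parameter $z$ with $\eta=\operatorname{Im}z>0$. Let
$$\mathcal H=\begin{pmatrix}0&H\\H^*&0\end{pmatrix},\qquad G=(\mathcal H-z)^{-1}.$$
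The upper left block of $G$ is $Q=z(A-z^2)^{-1}$. Let $e_k$ be the basis vector attached to column $k$, and let $g_k=e_k^*Ge_k$. The system
$$\bar Q=-\Big(z+\sum_k\bar g_k\Phi_k\Big)^{-1},\qquad \bar g_k=-\frac1{z+\operatorname{tr}\Phi_k\bar Q} \tag{2}$$
has a unique solution with positive imaginary parts [13]. Set
$$\zeta=\operatorname{tr}R\bar Q+\bar g_m\operatorname{tr}(D\bar Q)\operatorname{tr}(D^*\bar Q).$$
For $t=-1/z^2>0$, the two sets of variables are related by
$$T=-z\bar Q,\quad t\bar X=1+z\bar g_m,\quad \bar Z=-z\zeta,\quad t\,\mathbb EX=1+z\,\mathbb Eg_m,\quad Z=-z\,u^*Qu. \tag{3}$$

### A. Limitations of the Known Error Bounds

Kammoun and Alouini [5] obtained an $O(N^{-2})$ bias for the normalized trace of the resolvent. They assume uniformly positive definite covariances and $\limsup M/K<1$, and their bound contains an unspecified polynomial in the inverse distance to the real axis. Zhuang *et al.* [6] prove convergence and spectrum confinement for noncentral and non-Gaussian columns. Louart [7] gives finite-dimensional bounds for very general columns, with the spectral parameter in a fixed compact set. These works already avoid the fixed-dimension hypothesis, but they do not give the dependence on $J$. The local laws in [9], [10] reach finer spectral scales, but concern columns with a common covariance.

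The closest result for arbitrary covariances with explicit dependence on $\eta$ is [8, Theorem 2.8]. It applies to every Gaussian matrix and here yields
$$\|\mathbb EQ-\bar Q\|\le CN\rho^2/\eta^5. \tag{4}$$
When $\rho N=1$, this improves on the trivial bound $2/\eta$ only for $\eta\gg N^{-1/4}$. A polynomial of degree $J$ probes the scale $\eta=1/J$, so this corresponds to $J\ll N^{1/4}$.

## IV. TPE Precoding with Growing Order

### A. Finite-Dimensional Approximations of the SINRs

Write $\|p\|_\Lambda=\max_{0\le x\le\Lambda}|p(x)|$. Our main result is the following.

**Theorem 2.** *Assume only A-1. For all $M,K\ge1$, all $J\le2\sqrt N$ and all polynomials $p$ of degree less than $J$,*
$$|\mathbb EX[p]-\bar X[p]|\le C\Lambda\,\frac{J^4}{N^2}\,\|p\|_\Lambda, \tag{5}$$
$$|\mathbb EZ[xp]-\bar Z[xp]|\le C\Lambda^2\,\frac{J^4}{N^2}\,\|p\|_\Lambda, \tag{6}$$
$$\operatorname{var}X[p]\le C\Lambda^2\,\frac{J^2}{N}\,\|p\|_\Lambda^2. \tag{7}$$

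*Proof:* See Appendix C. ∎

Constant functions need no estimate, since $\mathbb EZ[1]=\bar Z[1]$. Theorem 2 is derived from a bound on the resolvent.

**Theorem 3.** *There are universal constants $c_0,c_1,C>0$ with the following property. Assume A-1 and put*
$$\varepsilon=\frac{\sqrt\rho}\eta,\qquad \kappa=\rho\sum_k|\bar g_k|^2,\qquad \Delta=\varepsilon^4+\kappa^2e^{-c_0/\varepsilon^4}.$$
*If $\Delta\le c_1$, then for all $x,y\in\mathbb C^M$,*
$$|x^*(\mathbb EQ-\bar Q)y|\le C\Delta\,(x^*\operatorname{Im}\bar Q\,x)^{1/2}(y^*\operatorname{Im}\bar Q\,y)^{1/2}, \tag{8}$$
$$|\mathbb Eg_m-\bar g_m|\le C\Delta\operatorname{Im}\bar g_m, \tag{9}$$
$$|\mathbb E\,u^*Qu-\zeta|\le C\Delta\operatorname{Im}\big(\zeta+\operatorname{tr}R\bar Q+\eta^2\bar g_m\big). \tag{10}$$
*Moreover, $\kappa\le\min(K\varepsilon^2,\,2\rho N/|z|^2)$ for every $z$.*

*Proof:* See Appendix B, and Lemma 11 for the bound on $\kappa$. ∎

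**Remark 1.** If $\varepsilon\le c$ and $|z|\ge\varepsilon^2\sqrt{\rho N}$, then $\kappa\le2\varepsilon^{-4}$ and hence $\Delta\le C\varepsilon^4$. In this region, (8) removes the factor $N$ from (4) and makes the error relative. The region includes spectral edges and isolated spikes.

**Corollary 4.** *Assume A-1. If $0<\rho t\le c/\sqrt{\log(2K)}$, then for every $M$,*
$$|\mathbb EX(t)-\bar X(t)|\le C\rho^2t,\qquad |\mathbb EZ(t)-\bar Z(t)|\le C\rho^2t\,\big(1+t\operatorname{tr}RT(t)\big).$$

*Proof:* Take $z=\mathrm i/\sqrt t$. Then $\varepsilon^2=\rho t$ and $\Delta\le\varepsilon^4(1+K^2e^{-c_0/\varepsilon^4})\le2\varepsilon^4$. Insert (3) in (9) and (10), and use $\eta\operatorname{Im}\bar g_m\le1$ and $\bar Z\le\operatorname{tr}RT$. ∎

Under A-2, each bias in Theorem 1 is therefore $O(N^{-2})$, and the variance is $O(N^{-1})$.

### B. Consequences for the Optimization of the Coefficients

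The design in [1] maximizes a weighted minimum of the $\bar r_{j,m}$ under the deterministic power constraints
$$\frac1K\sum_m\bar X_{\ell,m}[p_\ell^2]=P_\ell,\qquad \ell=1,\dots,L. \tag{11}$$
To justify it, one needs an approximation that is uniform over the feasible polynomials.

**Corollary 5.** *Assume A-1.*

*(i) Let $J\le\sqrt N$ and $\epsilon_0=CL\Lambda^2J^4N^{-2}\max_\ell\|p_\ell\|_\Lambda^2$. Then $\bar d_{j,m}\ge\sigma^2/K$, and*
$$|r_{j,m}-\bar r_{j,m}|\le6\epsilon_0/\bar d_{j,m}\qquad\text{whenever }\epsilon_0\le\bar d_{j,m}/2 .$$

*(ii) Assume also A-2 and fix the powers $P_\ell$. There are constants $c_2,C_2$, depending only on the constants in A-2 and on the powers, such that for $J\le c_2\log N$,*
$$\sup|r_{j,m}-\bar r_{j,m}|\le C_2^J/N\longrightarrow0 .$$
*The supremum is over all users and all real polynomials of degree less than $J$ that satisfy (11).*

*Proof:* See Appendix D. ∎

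## V. Analytical Example

One deployment shows that the rates in (5) and (7), and the logarithmic range in Corollary 5, are optimal.

Let $M=2K$ with $K\ge2$. Let $E_1,E_2$ be the projectors on the first and the last $K$ coordinates. For all $\ell,j$, take $R_{\ell,j,1}=a_1E_1$ and $R_{\ell,j,k}=a_2E_2$ for $k\ge2$. Choose $a_1,a_2$ so that $a_i^2/(\rho_{\rm tr}^{-1}+La_i)$ equals $1$ and $1/100$, respectively. Then
$$\Phi_1=E_1/K,\qquad \Phi_k=E_2/(100K)\quad(k\ge2),\qquad\Lambda=48a_1\ge48 .$$
All hypotheses of Theorem 1 hold. In this section, constants may depend on $L$ and $\rho_{\rm tr}$.

**Theorem 6.** *The following hold for the first user of each cell.*

*(i) For $3\le J\le2\sqrt N$, with suprema over $\deg p<J$ and $\|p\|_\Lambda\le1$,*
$$\sup|\mathbb EX[p]-\bar X[p]|\ge c\,\frac{J^4}{N^2},\qquad \sup\operatorname{var}X[p]\ge c\,\frac{J^2}N .$$

*(ii) There are polynomials of degree $\lceil4\log_2K\rceil+4$ that satisfy (11) with $P_\ell=1$ and for which*
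$$\bar r_{j,1}\to0,\qquad r_{j,1}\to\log_2\Big(1+\frac1{43L-1}\Big).$$

*Proof:* The column $h_1$ is orthogonal to the other columns. With $F(x)=xp(x)$, we get $\mathbb E[X[p]\mid H]=F(\xi)$, where $\xi=\|h_1\|^2$ is a Gamma variable with shape $K$ and mean $1$.

The system (2) splits along $E_1$ and $E_2$. Its first part is the Marchenko–Pastur equation with ratio $y=1/K$. Thus $\bar X[p]=\mathbb EF(\bar\xi)$, where $\bar\xi$ has that Marchenko–Pastur law and mean $1$.

(i) The central moments of orders $2,3,4$ are $y,\ 2y^2,\ 3y^2+6y^3$ for $\xi$, and $y,\ y^2,\ 2y^2+y^3$ for $\bar\xi$. Those of orders $5$ and $6$ are $O(y^3)$ for both.

Take $p(x)=\mathsf T_n((x-1)/\Lambda)$, where $\mathsf T_n$ is the Chebyshev polynomial and $1\le n\le\sqrt K$. Expand $F$ around $1$ on $[1/2,3/2]$, where Bernstein's inequality gives $F^{(i)}=O(n^i)$. The complement of this interval contributes $O(e^{-cK})$. Hence
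$$\mathbb EF(\xi)-\mathbb EF(\bar\xi)=\frac1{K^2}\Big(\frac{F'''(1)}6+\frac{F''''(1)}{24}\Big)+O\Big(\frac{n^6}{K^3}\Big).$$
For even $n$, the bracket equals $\pm\big(\frac{n^2(n^2-4)}{24\Lambda^4}-\frac{n^2}{2\Lambda^2}\big)$. The bias is therefore at least $cn^4/K^2$ when $C\le n\le c\sqrt K$. Choose the largest such even $n<J$. If there is none, then $J$ is bounded, and we use $p=x^2/\Lambda^2$, whose bias is exactly $(\Lambda K)^{-2}$.

For the variance, $\operatorname{var}X[p]\ge K\operatorname{cov}(F(\xi),\xi)^2$. For odd $n$, this covariance is $\pm n/(\Lambda K)+O(n^3/K^2)$. We conclude in the same way, using $p=1$ when $J$ is bounded.

(ii) Let $U(s)=s^4-3s^2+1$ and $n=\lceil4\log_2K\rceil$. In every cell, use
$$p(x)=c_K\sqrt K\,x^n\,U\big(\sqrt K(x-1)\big),$$
with $c_K>0$ determined by (11).

The variables $\sqrt K(\xi-1)$ and $\sqrt K(\bar\xi-1)$ converge, with all moments, to the standard normal and semicircle laws. Also, $\xi^n$ and $\bar\xi^n$ tend to $1$ in every $L^q$. The means of $(U,U^2)$ are $(1,43)$ under the normal law and $(0,1)$ under the semicircle law.

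By Lemma 11, applied to the $E_2$ part, the deterministic spectrum of the other users lies in $[0,0.08]$. There, $|p|\le Cc_KK^{-3/2}$. Hence (11) gives $c_K\to1$.

It follows that $\bar X[p]^2/K\to0$. By (29) in Appendix D, $\liminf\bar d_{j,1}/K\ge1$. So $\bar r_{j,1}\to0$.

On the other hand, $(\mathbb EX[p])^2/K\to1$. For each $\ell$, the vector $u-h_1$ is independent of $H$ and has covariance $(a_1-1)E_1/K$. Therefore
$$\frac1K\mathbb EZ_{\ell,j,1}[xp^2]=\frac1K\mathbb E\Big[\Big(\xi^2+\frac{(a_1-1)\xi}K\Big)p(\xi)^2\Big]\to43,$$
and (1) gives the stated limit. ∎

## VI. Conclusion

The deterministic equivalents of multi-cell TPE precoding have worst-case error of order $J^4/(M+K)^2$, with no condition on the covariance matrices or on $M/K$. They remain valid up to orders $o(\sqrt{M+K})$ for bounded polynomials. Under the power constraint alone, a polynomial of logarithmic degree can resolve the fluctuations of a single user's channel gain and make the predicted rate wrong. A high-order design should therefore also constrain $\|p\|_\Lambda$.

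We do not know whether the exponentially small term in $\Delta$ can be removed. It costs nothing in Theorem 2, but it causes the factor $\sqrt{\log(2K)}$ in the range of Corollary 4.

## Appendix A: Auxiliary Results

Here $H$ is any matrix with independent columns $h_j\sim\mathcal{CN}(0,\Phi_j)$, $\Phi_j\le\rho I$. Vectors and matrices on $\mathbb C^M$ are padded with zeros when they multiply $G$. In Lemmas 9, 10 and 12, $\varepsilon$ is below a small universal constant.

We use $\|G\|\le1/\eta$ and the Ward identity $G^*G=GG^*=\operatorname{Im}G/\eta$ throughout. For $B\ge0$ on $\mathbb C^M$, it gives
$$\|GB^{1/2}\|_F^2=\|B^{1/2}G\|_F^2=\operatorname{tr}(B\operatorname{Im}Q)/\eta. \tag{12}$$

**Lemma 7** (Removal of columns). *Let $h_S,e_S$ collect the $h_j,e_j$ with $j\in S$, and let $Q^S$ be the matrix $Q$ computed without these columns. Then $\Gamma:=e_S^*Ge_S=-(z+h_S^*Q^Sh_S)^{-1}$, and for $x,y\in\mathbb C^M$,*
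$$Q=Q^S+Q^Sh_S\Gamma h_S^*Q^S,\qquad x^*Ge_S=-x^*Q^Sh_S\Gamma,\qquad e_S^*Gy=-\Gamma h_S^*Q^Sy. \tag{13}$$
*Moreover, $|\operatorname{tr}B(Q-Q^S)|\le|S|\,\|B\|/\eta$.*

*Proof:* These are the Schur complement formulas. For a single column $h$, the Ward identity gives $|\Gamma|\,\|Q^Sh\|\,\|h^*Q^S\|\le1/\eta$. Iterating proves the last claim. ∎

**Lemma 8** (Standard Gaussian facts; see [14] and [8, Section 4]).

*(i) If $|dF|\le\mathcal L\|d\mathcal H\|_F$, then $\|F-\mathbb EF\|_q\le C_q\sqrt\rho\,\|\mathcal L\|_q$. If $\mathcal L$ is constant, then $\mathbb P(|F-\mathbb EF|>s)\le4e^{-cs^2/(\rho\mathcal L^2)}$.*

*(ii) Let $h,h'$ be jointly circular Gaussian with covariances at most $\Theta,\Theta'$. Then $\|Bh\|_q\le C_q\|B\Theta^{1/2}\|_F$, and*
$$\|h^*Bh'-\mathbb Eh^*Bh'\|_q\le C_q\|\Theta^{1/2}B\Theta'^{1/2}\|_F,\qquad \|h^*Bh'\|_q\le C_q\|\Theta^{1/2}B\Theta'^{1/2}\|_{\rm tr}.$$

*(iii) Let $\tilde H=sH+\sqrt{1-s^2}H'$, where $H'$ is an independent copy of $H$. If $dF=\operatorname{tr}(B\,d\mathcal H)$ and $dF'=\operatorname{tr}(B'd\mathcal H)$ with $B,B'$ smooth and bounded, then*
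$$\operatorname{cov}(F,F')=\int_0^1\sum_j\mathbb E\,e_j^*\big[B(H)\Phi_jB'(\tilde H)+B'(\tilde H)\Phi_jB(H)\big]e_j\,ds .$$

**Lemma 9** (Relative concentration). *Let $B\ge0$ and $|S|\le4$.*

*(i) $\|\operatorname{tr}B\operatorname{Im}Q^S\|_q\le C_q\,\mathbb E\operatorname{tr}B\operatorname{Im}Q$.*

*(ii) Suppose $B\le\rho I$. Let $r$ be the larger of $|z+\operatorname{tr}BQ^S|/|z+\mathbb E\operatorname{tr}BQ|$ and its reciprocal. Then $\mathbb E[r^q1_{r>2}]\le C_qe^{-c/\varepsilon^4}$.*

*Proof:* (i) We may assume $B\neq0$. By (12), $\log\operatorname{tr}B\operatorname{Im}Q^S$ is $2/\eta$-Lipschitz. By Lemma 8(i), all moments of $\operatorname{tr}B\operatorname{Im}Q^S$ are comparable with its mean. By (12), (13) and $|\Gamma|\le1/\eta$, adding one column changes this mean by at most a fraction $\varepsilon^2$.

(ii) Put $\omega=z+\operatorname{tr}BQ$. Then
$$\|GBG\|_F\le\frac{\sqrt\rho}\eta\sqrt{\frac{\operatorname{Im}\omega}\eta}\le\frac{\sqrt\rho}{\eta^2}|\omega| .$$
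So $\log\omega$ is sub-Gaussian at scale $\varepsilon^2$, and $\mathbb E\omega=e^{\mathbb E\log\omega}(1+O(\varepsilon^2))$. Removing $S$ changes $\omega$ by at most $4\rho/\eta\le4\varepsilon^2|\omega|$. ∎

**Lemma 10** (Diagonal blocks). *Let $|S|\le2$ and $\Omega=\operatorname{diag}(z+\operatorname{tr}\Phi_jQ^S)_{j\in S}$. Suppose $r^{-1}\le w|\Omega_{jj}|\le r$ for $j\in S$. Then, with moments taken over $h_S$ only,*
$$\|\Gamma\|_q\le C_qr^Cw,\qquad\|\Gamma+\Omega^{-1}\|_q\le C_qr^Cw\sqrt{w\rho/\eta}.$$

*Proof:* Write $\Gamma=-(\Omega+Y)^{-1}$. Lemma 8(ii) and (12) give $\|Y\|_q\le C_q\sqrt{r\rho/(\eta w)}$. The first bound follows from
$$\Gamma=-\Omega^{-1}+\Omega^{-1}Y\Omega^{-1}+\Omega^{-1}Y\Gamma Y\Omega^{-1},$$
together with $\|\Gamma\|\le1/\eta$ and $w\le r/\eta$. The second then follows from $\Gamma+\Omega^{-1}=-\Omega^{-1}Y\Gamma$. ∎

Gaussian integration by parts in $G(\mathcal H-z)=I$ gives
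$$\mathbb E\big[g_j(z+\operatorname{tr}\Phi_jQ)\big]=-1,\qquad\mathbb E\Big[Q\Big(z+\sum_jg_j\Phi_j\Big)\Big]=-I. \tag{14}$$

Adding an independent Gaussian matrix turns $H$ into a matrix with i.i.d. $\mathcal{CN}(0,\rho)$ entries. A real standard Gaussian matrix has mean norm at most $\sqrt M+\sqrt K$ [15]. Jensen's inequality therefore gives $\mathbb E\|H\|\le2\sqrt{\rho N}$, and Gaussian concentration gives
$$\mathbb P\big(\|H\|>2\sqrt{\rho N}+s\big)\le e^{-s^2/\rho}. \tag{15}$$

Let $\mathcal M_n$ be the $nM\times nK$ model that has, for each $k$, $n$ independent columns of covariance $\Phi_k\otimes I_n/n$. By unitary invariance, its expected matrix $Q$ has the form $Q_n\otimes I_n$.

**Lemma 11** (The deterministic system). *As $n\to\infty$, $Q_n\to\bar Q$. The functions $\bar Q$ and $\bar g_k$ are Stieltjes transforms of symmetric positive measures on $[-2\sqrt{\rho N},2\sqrt{\rho N}]$, of masses $I$ and $1$. Moreover, $\sum_k|\bar g_k|^2\le\min(K/\eta^2,\,2N/|z|^2)$.*

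*Proof:* In $\mathcal M_n$, Lemma 8(i) gives $\operatorname{var}g_j=O(1/n)$. By (14), every limit point of $Q_n$ and the $\mathbb Eg_j$ solves (2). Uniqueness gives convergence. The statement on the measures follows by applying (15) to $\mathcal M_n$, whose parameters are $\rho/n$ and $nN$.

The bound $K/\eta^2$ is trivial. For the other bound we adapt the $L^2$ argument of [12]. Let $t_{kl}=\operatorname{tr}\Phi_k\bar Q\Phi_l\bar Q^*\ge0$. Taking imaginary parts in (2) gives
$$\operatorname{Im}\bar g_k\ge|\bar g_k|^2\sum_lt_{kl}\operatorname{Im}\bar g_l,$$
and the same inequality with $t_{lk}$. Schur's test, with the vector $(\operatorname{Im}\bar g_k/|\bar g_k|)_k$, shows that the matrix $(|\bar g_k|t_{kl}|\bar g_l|)$ has norm at most one.

Put $s=\sum|\bar g_k|^2$ and $W=\sum|\bar g_k|^2\Phi_k$. Then $\|W^{1/2}\bar QW^{1/2}\|_F^2\le s$, so $|\operatorname{tr}W\bar Q|\le\sqrt{Ms}$. By (2), $|zs+\operatorname{tr}W\bar Q|\le\sum|\bar g_k|\le\sqrt{Ks}$. Hence $|z|\sqrt s\le\sqrt M+\sqrt K$. ∎

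## Appendix B: Proof of Theorem 3

We first prove a covariance bound for models whose columns come in pairs $j=(k,a)$, $a\in\{1,2\}$. Assume that
$$\Theta_k:=\Phi_{k,1}+\Phi_{k,2}\le\rho I,\qquad\mathbb E\operatorname{tr}\Phi_{k,1}Q=\mathbb E\operatorname{tr}\Phi_{k,2}Q .$$
Let $\Psi_{k,a}$ be Hermitian matrices with $-\Theta_k\le\Psi_{k,a}\le\Theta_k$. Set
$$w_k=\frac1{|z+\mathbb E\operatorname{tr}\Phi_{k,1}Q|}\le\frac1\eta,\qquad\varepsilon_k=\sqrt{\frac{w_k\rho}\eta}\le\varepsilon,\qquad\vartheta=1+\Big(\rho\sum_kw_k^2\Big)^2e^{-c_0/\varepsilon^4}.$$

**Lemma 12.** *For a small enough universal $c_0$ and all $x,y\in\mathbb C^M$,*
$$\sum_j\Big(\big|\operatorname{cov}(g_j,\,x^*G\Psi_jGy)\big|+\big|\operatorname{cov}(\operatorname{tr}\Psi_jG,\,x^*Ge_je_j^*Gy)\big|\Big)\le C\vartheta\,\frac{\rho^2}{\eta^3}\,\|G^*x\|_2\,\|Gy\|_2 .$$

Its proof occupies Subsections A–C.

### A. Reduction to Alternating Products

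Both covariances have the form $\operatorname{cov}(\operatorname{tr}VG,\,x^*GV'Gy)$ with $\{V,V'\}=\{e_je_j^*,\Psi_j\}$. Apply Lemma 8(iii) with $dG=-G\,d\mathcal H\,G$. For each value of $s$ and each ordered couple $(k,l)$ of pairs, we obtain a bounded number of terms $\mathbb E\mathcal W$, where
$$\mathcal W=x^*G_0V_1G_1V_2G_2V_3G_3V_4G_4y .$$
These products have the following structure.

- Each $G_n$ is the resolvent of $H$ or of $\tilde H$.
- The matrices $V_1,\dots,V_4$ carry the labels $k$ and $l$ alternately.
- Of the two matrices with label $i$, one is a projector $e_je_j^*$ with $j$ in pair $i$. The other belongs to $\mathcal V_i=\{\Phi_{i,a},\Psi_{i,a}:a=1,2\}$.

We name the labels so that the leftmost projector has label $k$. Each $V\in\mathcal V_i$ factors as $\Theta_i^{1/2}O\Theta_i^{1/2}$ with $\|O\|\le1$. From now on, $h_i$ and $e_i$ denote the two-column matrices of pair $i$.

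Suppose $k\ne l$, and let $\{i,i'\}=\{k,l\}$. Let $\mathcal F$ be generated by the columns of $H$ and $\tilde H$ outside these two pairs. The letters $P,P'$ range over the two matrices $Q^S$ obtained by removing both pairs from $H$ or from $\tilde H$. Let $r\ge1$ be the least number such that
$$r^{-1}\le w_i|z+\operatorname{tr}\Phi_{i,a}P|\le r\qquad\text{for all }i,a,P .$$

For an $\mathcal F$-measurable $b$, we write $\xi\preceq b$, or $\xi=\mathcal O(b)$, if
$$\mathbb E[\|\xi\|^q\mid\mathcal F]^{1/q}\le C_qr^Cb\qquad\text{for every }q .$$
By Hölder's inequality, such bounds can be multiplied. Define
$$\tau=\max_{i,P}\|\Theta_i^{1/2}P\Theta_{i'}^{1/2}\|_F,\qquad b_i=\max_P\|\Theta_i^{1/2}Py\|,\qquad\beta=\varepsilon_kb_k+\varepsilon_lb_l,$$
$$\psi=\max_{i,P,P'}\ \max_{V\in\mathcal V_{i'}}\|\Theta_i^{1/2}PVP'y\|,\qquad\Pi_y=\psi+\tau\beta .$$
Define $\Pi_x$ in the same way from $x$ and the adjoints of $P,P'$. By (12),
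$$w_i\tau\preceq\varepsilon_i,\qquad w_i\|\Theta_i^{1/2}P\Theta_i^{1/2}\|_F\preceq\varepsilon_i. \tag{16}$$

### B. Controlling a Single Product

We claim that
$$\mathbb E[\mathcal W\mid\mathcal F]\preceq\frac\rho\eta\,w_k^2w_l^2\,\Pi_x\Pi_y. \tag{17}$$

*1) A block resolvent.* Let $\mathbf G_0=\operatorname{diag}(G_0,\dots,G_4)$. Let $\mathbf B$ have the block $(\eta/\rho)V_n$ in position $(n-1,n)$ for the two matrices $V_n$ taken from $\mathcal V_k$ and $\mathcal V_l$, and zeros elsewhere. Then $\|\mathbf B\|\le\eta$, and
$$\mathbf G:=(\mathbf G_0^{-1}-\mathbf B)^{-1}=\mathbf G_0+\mathbf G_0\mathbf B\mathbf G_0+\mathbf G_0\mathbf B\mathbf G_0\mathbf B\mathbf G_0. \tag{18}$$
Define $\mathbf P$ by the same sum, with each $G_n$ replaced by its matrix $P$. Let $\mathbf e_i$ and $\mathbf h_i$ be block diagonal, with $n$th blocks $e_i$ and the copy of $h_i$ used by $G_n$. Place $x$ in block $0$ and $y$ in block $4$ to obtain $\mathbf x$ and $\mathbf y$. Then
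$$\mathcal W=\frac{\rho^2}{\eta^2}\,(\mathbf x^*\mathbf G\mathbf e_k)\,U_k\,\Gamma_{kl}\,U_l\,(\mathbf e_l^*\mathbf G\mathbf y),\qquad\Gamma_{kl}=\mathbf e_k^*\mathbf G\mathbf e_l, \tag{19}$$
where $U_k,U_l$ are the $10\times10$ matrix units that encode the two projectors.

Since $\mathbf B$ acts only on the $\mathbb C^M$ components, the Schur formulas (13) hold for $\mathbf G$ and $\mathbf P$. Put $\Sigma_{kl}=\mathbf h_k^*\mathbf P\mathbf h_l$, define the other blocks of $\Sigma$ and $\Gamma$ likewise, and let $\Gamma_i^\circ=-(z+\Sigma_{ii})^{-1}$. From $\Gamma=-(z+\Sigma)^{-1}$ we get
$$\Gamma_{ii'}=\Gamma_i^\circ\Sigma_{ii'}\Gamma_{i'i'},\qquad\Gamma_{ii}=\Gamma_i^\circ+\Gamma_i^\circ\Sigma_{ii'}\Gamma_{i'i}. \tag{20}$$

*2) Elementary bounds.* Lemma 10 gives $e_i^*G_ne_i\preceq w_i$, because by Lemma 7 the presence of pair $i'$ at most doubles $r$. By the Ward identity, $\mathbf G_0\mathbf e_i$ and $\mathbf e_i^*\mathbf G_0$ are $\mathcal O(\sqrt{w_i/\eta})$. So (18) gives $\Gamma_{ii}\preceq w_i$. The same argument without pair $i'$ gives $\Gamma_i^\circ\preceq w_i$.

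Each nonzero block of $\Theta_i^{1/2}\mathbf P\Theta_{i'}^{1/2}$ is a product of factors $\Theta^{1/2}P\Theta^{1/2}$, separated by matrices of norm at most $\eta/\rho$. Every factor has norm at most $\rho/\eta$, and one of them joins different labels. Hence the block has Frobenius norm at most $\tau$. As the two pairs are independent, Lemma 8(ii) and (20) give
$$\Gamma_{ii},\ \Gamma_i^\circ\preceq w_i,\qquad\Sigma_{ii'}\preceq\tau,\qquad\Gamma_{ii'}\preceq w_kw_l\tau. \tag{21}$$

In a block of $\Theta_i^{1/2}\mathbf P\mathbf y$, consider the label nearest to $y$. If it is $i$, the block has norm at most $b_i$. Otherwise the next label is $i$, and the norm is at most $\eta\psi/\rho$. Thus
$$\sqrt{w_i}\,\mathbf h_i^*\mathbf P\mathbf y\preceq\hat b_y:=\sum_{n\in\{k,l\}}\sqrt{w_n}\,\Big(b_n+\frac\eta\rho\psi\Big).$$
By (16), $\tau\hat b_y\preceq\sqrt{\eta/\rho}\,\Pi_y$. The same holds for the analogous quantity $\hat b_x$.

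*3) Decoupling the pairs.* Let $\theta=\sqrt{w_kw_l}\,\tau\preceq1$. By (13), (20) and (21),
$$\mathbf e_l^*\mathbf G\mathbf y=-\Gamma_l^\circ\mathbf h_l^*\mathbf P\mathbf y+\mathcal O(\sqrt{w_l}\,\theta\hat b_y),\qquad \mathbf x^*\mathbf G\mathbf e_k=-\mathbf x^*\mathbf P\mathbf h_k\Gamma_k^\circ+\mathcal O(\sqrt{w_k}\,\theta\hat b_x),$$
$$\Gamma_{kl}=\Gamma_k^\circ\Sigma_{kl}\Gamma_l^\circ+\mathcal O(\sqrt{w_kw_l}\,\theta^3).$$
The error terms contribute $\mathcal O(\rho^2\eta^{-2}w_kw_l\theta^2\hat b_x\hat b_y)$ to (19), which is within (17). By independence of the pairs, the conditional mean of the main term is
$$\frac{\rho^2}{\eta^2}\,\mathbf x^*\mathbf P\,\Xi_k\,\mathbf P\,\Xi_l\,\mathbf P\mathbf y,\qquad\Xi_i=\mathbb E[\mathbf h_i\Gamma_i^\circ U_i\Gamma_i^\circ\mathbf h_i^*\mid\mathcal F]. \tag{22}$$

*4) The blocks of $\Xi_i$.* Let $\phi$ be a scalar random variable and let $h,h'$ be columns of pair $i$, from either copy. Hölder's inequality shows that $\mathbb E[\phi hh'^*\mid\mathcal F]=\Theta_i^{1/2}O\Theta_i^{1/2}$ with $\|O\|^2\le2\,\mathbb E[|\phi|^2\mid\mathcal F]$.

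Let $V_n=e_je_j^*$ be the projector with label $i$. Apply Lemma 10 to the diagonal blocks of $\Gamma_i^\circ$, and note that $\mathbb Eh_j\tilde h_j^*=s\Phi_j$. This gives
$$(\Xi_i)_{n-1,n}=w_i^2\big(\phi_0\Phi_j+\Theta_i^{1/2}O'\Theta_i^{1/2}\big),\qquad\phi_0\preceq1,\quad O'\preceq\varepsilon_i, \tag{23}$$
where $\phi_0$ is a scalar.

Every other nonzero block of $\Xi_i$ contains a factor $(\Gamma_i^\circ)_{n,n'}$ with $n'>n$, or $(\Gamma_i^\circ)_{n',n-1}$ with $n'<n-1$. In the first case, triangularity gives
$$(\Gamma_i^\circ)_{n,n'}=\sum_{n<n_1\le n'}(\Gamma_i^\circ)_{n,n}(\Sigma_{ii})_{n,n_1}(\Gamma_i^\circ)_{n_1,n'} .$$
The block $\mathbf P_{n,n_1}$ is zero or contains $V_{n+1}$, which has label $i'$. The label thus changes twice along $\Theta_i^{1/2}\mathbf P_{n,n_1}\Theta_i^{1/2}$, so its trace norm is at most $\eta\tau^2/\rho$. By Lemma 8(ii), $(\Sigma_{ii})_{n,n_1}\preceq\eta\tau^2/\rho$. The second case is symmetric. These blocks of $\Xi_i$ therefore have the form
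$$w_i^2\,\Theta_i^{1/2}O\Theta_i^{1/2},\qquad O\preceq\frac\eta\rho w_i\tau^2\preceq\min\Big(1,\frac\eta\rho\tau\varepsilon_i\Big). \tag{24}$$

*5) The main term.* Expand (22) into blocks. In each of the boundedly many terms, the positions $1,\dots,4$ are cut into $d$ consecutive groups. One group is a block of $\Xi_k$ and has label $k$. One is a block of $\Xi_l$ and has label $l$. The remaining groups are singletons coming from $\mathbf B$. Every singleton has the label of its position. The term equals
$$\frac{\rho^3}{\eta^3}\,w_k^2w_l^2\;v_x^*\,O_1S_1O_2\cdots S_{d-1}O_d\,v_y ,$$
where, with the appropriate labels and copies,
$$v_x=\Theta^{1/2}P^*x,\qquad v_y=\Theta^{1/2}Py,\qquad S_n=\frac\eta\rho\Theta^{1/2}P\Theta^{1/2} .$$
Here $\|S_n\|\le1$ and $O_n\preceq1$. Let $i$ be the label of the last group. Two estimates are available at the right end.

- (a) If the last group is a singleton and the preceding group has label $i'$, then $S_{d-1}O_dv_y\preceq\frac\eta\rho(\psi+\tau\varepsilon_ib_i)\le\frac\eta\rho\Pi_y$. This follows from the definition of $\psi$ and (23).
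- (b) If group $n$ is not a singleton and has label $i$, then $O_nS_n\cdots O_dv_y\preceq\frac\eta\rho\tau\varepsilon_ib_i\le\frac\eta\rho\Pi_y$, by (24).

The same estimates hold at the left end with $\Pi_x$. Up to reflection, the possible group sizes are the following.

| Sizes | Estimates used |
|---|---|
| $(1,1,1,1)$ | (a) at both ends |
| $(1,1,2)$ | (a) on the left, (b) on the right |
| $(2,2)$ | (b) at both ends |
| $(1,3)$ | (a) on the left, since the two labels differ; (b) on the right |
| $(1,2,1)$ | (b) at the end whose label is that of the middle group; (a) at the other end |

In every case the two estimates involve disjoint factors. This proves (17).

*6) The case $k=l$.* Remove only pair $k$, and define $\mathcal F$, $P$, $r$ and $\preceq$ accordingly. Put $b_k^\circ=\max_P\|\Theta_k^{1/2}Py\|$ and $a_k^\circ=\max_P\|\Theta_k^{1/2}P^*x\|$. Then (13) and (19) give directly
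$$\mathcal W\preceq\frac{\rho^2}{\eta^2}w_k^3a_k^\circ b_k^\circ\le\frac{\rho^2}{\eta^3}w_k^2a_k^\circ b_k^\circ. \tag{25}$$

### C. Summing over the Pairs

Let $\mathcal Y=\mathbb E\|Gy\|^2$. We show that
$$\sum_kw_k^2\,\mathbb E[r^C(b_k^\circ)^2]\le C\vartheta\mathcal Y,\qquad\sum_{k\ne l}w_k^2w_l^2\,\mathbb E[r^C\Pi_y^2]\le C\vartheta\frac\rho{\eta^2}\mathcal Y. \tag{26}$$
The same proof applies to $x$ with adjoint resolvents. Lemma 12 then follows from (17), (25) and the Cauchy–Schwarz inequality.

*1) The event $r>2$.* We have $b_k^\circ\le\sqrt\rho\max_P\|Py\|$ and, by (16), $\Pi_y\preceq\rho^{3/2}\eta^{-1}\max_P\|Py\|$. Lemma 9(i) gives $\mathbb E\|Py\|^4\le C\mathcal Y^2$. By Lemma 9(ii) and Cauchy–Schwarz, the contributions of this event satisfy (26) if $c_0$ is small enough.

From now on $r\le2$, so all implied constants are universal. Write $\|\cdot\|_{\mathcal F}$ for the conditional $L^2$ norm. Let $G,G'$ be the full resolvents that correspond to $P,P'$, and put $\Omega_i=\operatorname{diag}(z+\operatorname{tr}\Phi_{i,a}P)_a$. For any $\mathcal F$-measurable vector $v$,
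$$\|\Omega_i^{-1}h_i^*v\|_{\mathcal F}\ge\tfrac12w_i\|\Theta_i^{1/2}v\|. \tag{27}$$
The same holds for a matrix $v$ with Frobenius norms.

*2) The first sum.* With only pair $k$ removed, (13) and Lemma 10 give
$$e_k^*Gy=\Omega_k^{-1}h_k^*Py+\mathcal O(\varepsilon w_kb_k^\circ).$$
By (27), and since $\varepsilon$ is small, $w_kb_k^\circ\le C\max_G\|e_k^*Gy\|_{\mathcal F}$. As $\sum_k\|e_k^*Gy\|^2\le\|Gy\|^2$, the first bound in (26) follows.

For every value of $r$, (13) and (16) also give $\Theta_k^{1/2}Gy\preceq b_k^\circ$. Therefore
$$\sum_kw_k^2\,\mathbb E\|\Theta_k^{1/2}Gy\|^2\le C\vartheta\mathcal Y. \tag{28}$$

*3) The term $\tau\beta$.* With both pairs removed, (13), (16), (21) and Lemma 10 give
$$e_i^*Gy=\Omega_i^{-1}h_i^*Py+\mathcal O(w_i\beta),\qquad\Theta_{i'}^{1/2}Ge_i=\Theta_{i'}^{1/2}Ph_i\Omega_i^{-1}+\mathcal O(\varepsilon w_i\tau).$$
Here we used that restoring pair $i'$ changes $\Omega_i^{-1}$ by $\mathcal O(w_i\varepsilon_i^2)$, by Lemma 7. The second formula has an analogue for $G^*$. Consider the variables
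$$Y_{ii'}=\varepsilon_{i'}\,\|\Theta_{i'}^{1/2}G^\#e_i\|_F\,\|e_{i'}^*G'y\|,\qquad G^\#\in\{G,G^*\}.$$
Replacing both factors by their main terms changes $Y_{ii'}$ by $\mathcal O(\varepsilon w_kw_l\tau\beta)$. The two main terms are conditionally independent. Choose $G^\#$ and $G'$ so that $\tau$ and $b_{i'}$ are attained. Then (27) gives
$$\tfrac14w_kw_l\,\tau\varepsilon_{i'}b_{i'}\le\|Y_{ii'}\|_{\mathcal F}+C\varepsilon w_kw_l\tau\beta .$$
Adding the two choices of $i'$ and absorbing the error, we get $w_kw_l\tau\beta\le C\max\|Y_{ii'}\|_{\mathcal F}$, where the maximum is over boundedly many choices.

Now fix $i'$ and sum $Y_{ii'}^2$ over all pairs $i$ for which $r\le2$. If there is such a pair, Lemma 7 gives $\operatorname{tr}\Theta_{i'}\operatorname{Im}Q\le C/w_{i'}$. By (12), the sum is at most $C\rho\eta^{-2}\|e_{i'}^*G'y\|^2$. Summing over $i'$ and taking expectations gives $C\rho\eta^{-2}\mathcal Y$, as required.

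*4) The term $\psi$.* By (13), (16) and (21),
$$e_i^*G\Theta_{i'}^{1/2}=-(e_i^*Ge_i)\,h_i^*P\Theta_{i'}^{1/2}+\mathcal O(\varepsilon_{i'}w_i\tau),\qquad\Theta_{i'}^{1/2}G'y=\Theta_{i'}^{1/2}P'y+\mathcal O(\beta).$$
For $V\in\mathcal V_{i'}$, it follows that
$$e_i^*GVG'y=\Omega_i^{-1}h_i^*PVP'y+\mathcal O\big(w_i(\varepsilon\psi+\tau\beta)\big).$$
Use (27), take the maximum and absorb the term $\varepsilon\psi$. This gives
$$w_kw_l\psi\le C\max\|w_{i'}\,e_i^*GVG'y\|_{\mathcal F}+Cw_kw_l\tau\beta .$$
Finally, $\sum_i\|e_i^*GVG'y\|^2\le\rho\eta^{-2}\|\Theta_{i'}^{1/2}G'y\|^2$, and (28) controls the sum over $i'$. This proves (26) and Lemma 12. ∎

### D. Controlling $\mathbb EQ$

We join $\mathcal M_n$ to $\mathcal M_{2n}$. For $0\le s\le\frac12$, replace each column of $\mathcal M_n$, of covariance $\Phi$, by a pair of independent columns with covariances
$$\Phi\otimes\operatorname{diag}(1-s,s),\qquad\Phi\otimes\operatorname{diag}(s,1-s).$$
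At $s=0$ we have two independent copies of $\mathcal M_n$, and at $s=\frac12$ we have $\mathcal M_{2n}$. The law of $Q$ is invariant under $U(n)\times U(n)$ and under the exchange of the two halves. Hence $\mathbb EQ=Q_{n,s}\otimes I_{2n}$.

This model satisfies the hypotheses of Lemma 12 with $\rho/n$ in place of $\rho$, and with $\Psi_j$ equal to the derivative in $s$ of the covariance of column $j$. Gaussian differentiation gives
$$\frac d{ds}\mathbb E\,x^*Qy=\sum_j\mathbb E\big[g_j\,x^*G\Psi_jGy+\operatorname{tr}(\Psi_jG)\,x^*Ge_je_j^*Gy\big].$$
Within a pair, the $\Psi_j$ are opposite and the $\mathbb Eg_j$ are equal. Also $\mathbb E\operatorname{tr}\Psi_jG=0$. The right side is therefore the sum of the covariances in Lemma 12. Applying that lemma and (12), we obtain for $x,y\in\mathbb C^M$
$$|x^*\partial_sQ_{n,s}y|\le\frac{C\varepsilon^4}{n^2}\big(1+\kappa_{n,s}^2e^{-c_0/\varepsilon^4}\big)(x^*\operatorname{Im}Q_{n,s}x)^{1/2}(y^*\operatorname{Im}Q_{n,s}y)^{1/2},$$
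where $\kappa_{n,s}=\rho\sum_{k=1}^K|z+\operatorname{tr}\Phi_kQ_{n,s}|^{-2}$.

Let $\mathsf d=\|(\operatorname{Im}\bar Q)^{-1/2}(Q_{n,s}-\bar Q)(\operatorname{Im}\bar Q)^{-1/2}\|$. While $\mathsf d\le\frac12$, we have
$$\operatorname{Im}Q_{n,s}\le\tfrac32\operatorname{Im}\bar Q,\qquad|\operatorname{tr}\Phi_k(Q_{n,s}-\bar Q)|\le\tfrac12\operatorname{tr}\Phi_k\operatorname{Im}\bar Q\le\frac1{2|\bar g_k|}.$$
So $\kappa_{n,s}\le4\kappa$, and $\mathsf d$ changes at speed at most $C\Delta/n^2$.

Concatenate the paths for $n=1,2,4,\dots$. By Lemma 11, $\mathsf d$ tends to zero at their endpoints. Follow the path backwards from a distant endpoint. If $c_1$ is small enough, $\mathsf d$ never reaches $\frac12$. Letting the endpoint tend to infinity, we find $\mathsf d\le C\Delta$ in the original model. This is (8).

### E. Controlling $g_m$ and $u^*Qu$

Drop the index $m$ and let $P=Q^{\{m\}}$. Put
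$$w=|\bar g|,\qquad\alpha=\eta+\operatorname{tr}\Phi\operatorname{Im}\bar Q,\qquad a=\operatorname{tr}R\operatorname{Im}\bar Q+\eta^2\operatorname{Im}\bar g .$$
Then $\eta\le\alpha\le1/w$ and $\operatorname{Im}\bar g=w^2\alpha$. Let $f=\operatorname{tr}DQ$ and $f'=\operatorname{tr}D^*Q$, and let $\bar f,\bar f'$ be their values at $\bar Q$. All estimates below for $f$ also hold for $f'$.

We can write $D=\Phi^{1/2}OR^{1/2}$ with $\|O\|\le1$. Thus (8), (12) and Lemmas 8(i) and 9(i) give
$$|\mathbb Ef-\bar f|\le C\Delta\sqrt{a\alpha},\qquad\|f-\mathbb Ef\|_q\le C_q\frac\rho\eta\sqrt{\frac a\eta}.$$
The choice $u=h$ is allowed. It gives $f=\operatorname{tr}\Phi Q$ and $a\le2\alpha$. In particular, $g_0=-1/(z+\mathbb E\operatorname{tr}\Phi Q)$ satisfies $|g_0-\bar g|\le C\Delta w^2\alpha$. Lemmas 9 and 10 then give $\|g\|_q\le C_qw$. Since $\operatorname{Im}g=|g|^2(\eta+h^*\operatorname{Im}P\,h)$, we also have $\mathbb E\operatorname{Im}g\le Cw^2\alpha$.

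*1) The covariance of $g$ and $f$.* Let $\xi=h^*Ph-\operatorname{tr}\Phi P$ and $\xi'=\operatorname{tr}\Phi P-\mathbb E\operatorname{tr}\Phi Q$. By Lemmas 7–9,
$$\|\xi\|_q\le C_q\sqrt{\frac{\rho\alpha}\eta},\qquad\|\xi'\|_q\le C_q\frac\rho\eta\sqrt{\frac\alpha\eta}.$$
Iterating $g-g_0=gg_0(\xi+\xi')$ gives $g=g_0+g_0^2\xi+\xi''$, where
$$\xi''=gg_0\xi'+gg_0^2(\xi+\xi')\xi,\qquad\|\xi''\|_2\le Cw^2\frac\rho\eta\sqrt{\frac\alpha\eta}.$$
Hence $|\operatorname{cov}(\xi'',f)|\le C\varepsilon^4w\sqrt{a\alpha}$.

The variable $\xi$ has mean zero over $h$. The gradient of $f$ in $h$ has norm at most $2(\rho/\eta)\sqrt{\operatorname{Im}g/\eta}$. Lemma 8(i), applied to this column alone, gives
$$|\operatorname{cov}(g_0^2\xi,f)|\le Cw^2\sqrt{\frac{\rho\alpha}\eta}\,\Big(\frac\rho\eta\Big)^{3/2}w\sqrt\alpha=C\varepsilon^4w\,(w\eta)^2\alpha .$$
Since $w\eta\le1$ and $a\ge(w\eta)^2\alpha$, we conclude that
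$$|\operatorname{cov}(g,f)|\le C\varepsilon^4w\sqrt{a\alpha}.$$
By (14), $\mathbb Eg=g_0\big(1+\operatorname{cov}(g,\operatorname{tr}\Phi Q)\big)$. The case $u=h$ now proves (9).

*2) The quadratic form.* Integration by parts in $u$ gives
$$\mathbb E\,u^*Qu=\mathbb E\big[\operatorname{tr}RQ+gff'+e^*GD^*QDGe\big].$$
By (8), the mean of the first term differs from $\operatorname{tr}R\bar Q$ by at most $C\Delta a$. The last term has modulus at most $\rho^2\eta^{-2}\operatorname{Im}g$, whose mean is at most $C\varepsilon^4a$.

For the middle term, put $\Upsilon=\operatorname{Im}\zeta+a$ and consider
$$\mathcal N=\mathbb E\big[[u,h]^*\bar Q\,[u,h]\big]+\operatorname{diag}(0,z)=\begin{pmatrix}\operatorname{tr}R\bar Q&\bar f\\\bar f'&-1/\bar g\end{pmatrix}.$$
Its imaginary part is nonnegative. For $v=(1,\bar g\bar f')^T$ we have $v^*\mathcal Nv=\zeta$, so $\operatorname{Im}\zeta\ge0$ for every $z$ in the upper half-plane. The triangle inequality for the seminorm defined by $\operatorname{Im}\mathcal N$ gives $w\sqrt\alpha\,|\bar f'|\le2\sqrt\Upsilon$. Transposing $\mathcal N$ gives the same bound for $\bar f$. Since $w\alpha\le1$, it follows that $w\sqrt\alpha\,(|\mathbb Ef|+|\mathbb Ef'|)\le C\sqrt\Upsilon$.

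Now expand
$$\mathbb E[gff']=\mathbb Eg\,\mathbb Ef\,\mathbb Ef'+\operatorname{cov}(g,f)\,\mathbb Ef'+\operatorname{cov}(g,f')\,\mathbb Ef+\mathbb E\big[g(f-\mathbb Ef)(f'-\mathbb Ef')\big].$$
By the preceding bounds, the last three terms are $O(\varepsilon^4\Upsilon)$. Replacing the three means in the first term by $\bar g,\bar f,\bar f'$, one at a time, costs $O(\Delta\Upsilon)$. This proves (10). ∎

## Appendix C: Proof of Theorem 2

Rescale $H$, $u$ and $p$ so that $\rho N=1$, $\Lambda=16$ and $\|p\|_\Lambda=1$. The classical polynomial inequalities used here and in Appendix D can be found in [16].

### A. Spectral Measures

Let $\mu_1,\mu_2$ be the expected spectral measures of $\mathcal H$ at the vectors $e_m$ and $u$. They are symmetric, and their Stieltjes transforms are $\mathbb Eg_m$ and $\mathbb Eu^*Qu$.

By Lemma 11, $\bar g_m$ is the transform of a symmetric probability measure $\bar\mu_1$ on $[-2,2]$. The function $\zeta$ is odd, analytic off $[-2,2]$ and real on the rest of the real axis. It has nonnegative imaginary part in the upper half-plane, and $z\zeta\to-\operatorname{tr}R$ at infinity. It is therefore the transform of a symmetric positive measure $\bar\mu_2$ on $[-2,2]$ of mass $\operatorname{tr}R\le1$.

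By (3), the left sides of (5) and (6) equal $|\int\lambda^2p(\lambda^2)\,d\nu|$, with $\nu=\mu_1-\bar\mu_1$ and $\nu=\mu_2-\bar\mu_2$, respectively. Let $\nu'=\frac{\lambda^2}{1+\lambda^2}\nu$, and let $\mathcal P_\eta$ be the Poisson kernel. We claim that
$$\|\mathcal P_\eta*\nu'\|_{L^1(\mathbb R)}\le C\rho^2/\eta^4=C\varepsilon^4,\qquad0<\eta\le\tfrac12 .$$

This is trivial if $\varepsilon\ge c$, so assume that $\varepsilon$ is small. Let $\mathcal S$ be the Stieltjes transform of $\nu$. By symmetry of $\nu$, the transform of $\nu'$ is
$$\frac{z^2}{1+z^2}\,\mathcal S(z)+\frac z{1+z^2}\operatorname{Im}\mathcal S(\mathrm i).$$
Theorem 3 and Remark 1 give $|\mathcal S(\mathrm i)|\le C\rho^2$ and, for $|z|\ge\varepsilon^2$,
$$|\mathcal S(z)|\le C\varepsilon^4\operatorname{Im}\big(\bar g_m+\zeta+\operatorname{tr}R\bar Q\big).$$
The last imaginary part has integral at most $3\pi$ along the line $\operatorname{Im}z=\eta$. On this line, $z^2/(1+z^2)$ is uniformly bounded, and $|\operatorname{Im}\frac z{1+z^2}|$ has integral at most $\pi$. This proves the claim on the part of the line where $|z|\ge\varepsilon^2$.

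The remaining part is empty unless $\eta<\varepsilon^2$. In that case it contributes at most
$$\int_{|\lambda|\le2\varepsilon^2}\lambda^2\,d|\nu|+C\int_{|\lambda|>2\varepsilon^2}\lambda^2\,\frac{\eta\varepsilon^2}{\lambda^2}\,d|\nu|\le C\varepsilon^4 .$$

### B. Controlling the Bias

For a smooth compactly supported $\phi$, let $F(y)=\int(\mathcal P_y*\phi)\,d\nu'$. Taylor's formula gives
$$\int\phi\,d\nu'=\sum_{n=0}^5\frac{(-\eta)^n}{n!}F^{(n)}(\eta)+\int_0^\eta\frac{y^5}{5!}F^{(6)}(y)\,dy .$$
We have $\mathcal P_y=\mathcal P_{\eta/2}*\mathcal P_{y-\eta/2}$ and $\|\partial_y^n\mathcal P_y\|_{L^1}\le Cy^{-n}$ for $n\le5$. The claim therefore yields $\eta^n|F^{(n)}(\eta)|\le C\rho^2\eta^{-4}\|\phi\|_\infty$. By harmonicity, $F^{(6)}(y)=-\int\phi^{(6)}\,(\mathcal P_y*\nu')\,d\lambda$. Hence
$$\Big|\int\phi\,d\nu'\Big|\le C\rho^2\big(\eta^{-4}\|\phi\|_\infty+\eta^2\|\phi^{(6)}\|_\infty\big).$$

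Let $\chi$ be a fixed smooth cutoff, equal to one on $[-\frac52,\frac52]$ and supported in $[-3,3]$. Take $\phi=(1+\lambda^2)p(\lambda^2)\chi(\lambda)$. Since $|p(\lambda^2)|\le1$ on $[-4,4]$, Bernstein's inequality gives $\|\phi\|_\infty\le C$ and $\|\phi^{(6)}\|_\infty\le CJ^6$. With $\eta=1/(2J)$, we obtain
$$\Big|\int\lambda^2p(\lambda^2)\chi\,d\nu\Big|\le C\frac{J^4}{N^2}.$$

It remains to remove $\chi$, which does not affect $\bar\mu_1$ or $\bar\mu_2$. Chebyshev's growth bound gives $|p(\lambda^2)|\le|\lambda|^{2J-2}$ for $|\lambda|\ge1$. By (15) and $J\le2\sqrt N$,
$$\mathbb E\big[\|H\|^{4J}1_{\|H\|>5/2}\big]\le Ce^{-cN}.$$
Since $\mathbb E\|u\|^4\le2$, Cauchy–Schwarz shows that removing $\chi$ costs $O(e^{-cN})$. This proves (5) and (6).

### C. Controlling the Variance

Let $F_p(\lambda)=\lambda^2p(\lambda^2)$. Then
$$X[p]=e_m^*F_p(\mathcal H)e_m+(u-h_m)^*p(A)h_m .$$
By independence and the preceding tail bound, the second term has second moment at most $\rho\,\mathbb E\|p(A)h_m\|^2\le C/N$.

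In an eigenbasis of $\mathcal H$, the differential of $F_p(\mathcal H)$ multiplies the entries of $d\mathcal H$ by divided differences of $F_p$. So Lemma 8(i) applies to the first term with $\mathcal L=\max_{|\lambda|\le\|H\|}|F_p'(\lambda)|$. If $\|H\|\le3$, then $\mathcal L\le CJ$ by Bernstein's inequality. Otherwise $\mathcal L\le CJ^2\|H\|^{2J}$, by Markov's inequality and the growth bound. The tail bound gives $\mathbb E\mathcal L^2\le CJ^2$, and (7) follows. ∎

## Appendix D: Proof of Corollary 5

(i) We use the measures of Appendix C without rescaling. For $\ell=j$ we have $D=\Phi_m\le R$, and (2) gives
$$\zeta=\operatorname{tr}(R-\Phi_m)\bar Q+z+z^2\bar g_m .$$
Thus $\bar\mu_2\ge\lambda^2\bar\mu_1$. The terms with $\ell\ne j$ are nonnegative, so
$$\bar d_{j,m}\ge\frac{\sigma^2}K+\int\lambda^4p_j(\lambda^2)^2\,d\bar\mu_1-\Big(\int\lambda^2p_j(\lambda^2)\,d\bar\mu_1\Big)^2\ge\frac{\sigma^2}K. \tag{29}$$
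Apply (5) to $p_j$ and (6) to each $p_\ell^2$, and use $|\bar X[p_j]|\le\Lambda\|p_j\|_\Lambda$. Both $d_{j,m}$ and $d_{j,m}+|\mathbb EX[p_j]|^2$ then differ from their equivalents by at most $\epsilon_0$. Both equivalents are at least $\bar d_{j,m}\ge2\epsilon_0$. Taking logarithms proves the claim.

(ii) Here constants depend on A-2 and on the powers. Let $\bar\mu$ be the average of the measures $\bar\mu_1$ over the users of cell $\ell$. By Lemma 11, its Stieltjes transform is bounded by $\sqrt{2N/K}/|z|$. Hence $\lambda^2\bar\mu$ has a bounded density.

The mass of $\lambda^2\bar\mu$ is $\frac1K\sum_k\operatorname{tr}\Phi_k$. It is at least $c$, because
$$K\Phi_k=R_{\ell,\ell,k}\Big(\rho_{\rm tr}^{-1}I+\sum_jR_{\ell,j,k}\Big)^{-1}R_{\ell,\ell,k}\ge cR_{\ell,\ell,k}^2 .$$
The constraint (11) reads $\int\lambda^2p_\ell(\lambda^2)^2\,d\bar\mu=P_\ell$. Therefore $|p_\ell(\lambda^2)|\le C$ on a set that carries half the mass of $\lambda^2\bar\mu$. This set has Lebesgue measure at least $c$.

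The Remez inequality states that a polynomial of degree $n$, bounded by one on a subset of measure $s$ of an interval $\mathcal I$, is bounded by $(4|\mathcal I|/s)^n$ on $\mathcal I$. It gives $\|p_\ell\|_\Lambda\le C^J$. Part (i) now yields the bound $C_2^J/N$, which tends to zero for $J\le c_2\log N$ if $c_2$ is small enough. ∎
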